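\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lra}{\Leftrightarrow}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Tau}{\mathcal T}
\newcommand{\FG}{\mathsf F}
\newcommand{\Lin}{\mathsf V}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\cov}{\mathsf{cov}}
\newcommand{\cof}{\mathsf{cof}}

\begin{document}

\title[$\w^\w$-Bases and Cofinal Types of Free Objects]{$\w^\w$-Bases and Cofinal Types of Free Topological Groups and Free Topological Vector Spaces}
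\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a uniform space $X$ let $\U_X^{(0)}$ be its uniformity and let $\U_X^{(n+1)}$ be the poset of uniformly locally bounded maps from $X$ to $\U_X^{(n)}$. Consider the conditions:
\begin{enumerate}
\item[$(\FG)$] the free topological group of $X$ has an $\w^\w$-base;
\item[$(\Lin)$] the free topological vector space of $X$ has an $\w^\w$-base;
\item[$(\U)$] the poset $\U_X^{(0)}$ is $\w^\w$-dominated;
\item[$(\U^*)$] all the posets $\U_X^{(n)}$ are $\w^\w$-dominated;
\item[$(s)$] $X$ is separable.
\end{enumerate}
We prove in ZFC that $(\Lin)\Lra(\U{\wedge}s)\Ra(\FG)\Lra(\U^*)$, and that these four conditions coincide unless the uniformity is closed under countable intersections. This solves two problems of Banakh and Leiderman. We also solve their third problem, on inductive topologies. For every Tychonoff space $X$ the neighborhood filter of the unit in $\FG(X)$ is shown to have the cofinal type $\prod_n\U_X^{(n)}$. It suffices to test $n=3$ in $(\U^*)$ unless the sharp covering number of $X$ is weakly inaccessible, and this exception is consistently necessary.
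\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Results}

Free topological groups are almost never metrizable, so it is natural to ask which directed sets, other than $\w$, can index their neighborhood bases. For directed posets $P,Q$ we write $P\succcurlyeq Q$, and call $Q$ {\em $P$-dominated}, if there is a monotone map $P\to Q$ with cofinal image. The notation $P\cong Q$ means that $P\succcurlyeq Q\succcurlyeq P$. Products are ordered coordinatewise. The uniformity $\U_X$ of a uniform space $X$ and the filter $\Tau_e(G)$ of neighborhoods of the unit in a topological group $G$ are ordered by reverse inclusion. The group $G$ has an {\em $\w^\w$-base} if $\w^\w\succcurlyeq\Tau_e(G)$, and $X$ is {\em $\w^\w$-based} if $\w^\w\succcurlyeq\U_X$.

All spaces are non-empty and Hausdorff. By $\FG_u(X)$ and $\Lin_u(X)$ we denote the free topological group and the free topological vector space of a uniform space $X$. They are universal for uniformly continuous maps of $X$ to topological groups (with the two-sided uniformity) and to real topological vector spaces, respectively. A Tychonoff space $X$ always carries its universal uniformity, and then $\FG_u(X)$ is the usual free topological group $\FG(X)$.

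The {\em additivity} $\add(X)$ is the least size of a family of entourages whose intersection is not an entourage. It is an infinite regular cardinal, except that $\add(X)=\infty$ for discrete $X$. If $\add(X)>\w$, then $X$ is a {\em $P_u$-space}; for Tychonoff spaces this means being a $P$-space. The {\em sharp covering number} $\cov^\sharp(X)$ is the least cardinal $\theta$ such that, for each $U\in\U_X$, fewer than $\theta$ balls $U[x]$ cover $X$. The space $X$ is {\em $\w$-narrow} if $\cov^\sharp(X)\le\w_1$. As in \cite{BL}, the equality $\mathfrak e^\sharp=\w_1$ says that $\w^\w\not\succcurlyeq\kappa^\kappa$ for all uncountable regular $\kappa$. It is independent of ZFC \cite[\S2.4]{Ban}.

The closest earlier results are the following.
\begin{enumerate}
\item[(a)] Let $X$ be $\w^\w$-based. Then $\FG_u(X)$ has an $\w^\w$-base if $X$ is separable (Leiderman, Pestov and Tomita \cite{LPT}) or if $\cov^\sharp(X)\le\add(X)$ (Banakh and Leiderman \cite[Theorem 1.1]{BL}).
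\item[(b)] If $X$ is separable and $\w^\w$-based, then $\Lin_u(X)$ has an $\w^\w$-base. If $\Lin_u(X)$ has an $\w^\w$-base, then $X$ is $\w^\w$-based; moreover, $X$ is separable provided that $\w_1<\mathfrak b$ or the completion of $X$ is $\IR$-complete \cite[Theorem 1.1]{BL}.
\item[(c)] The converse of (a) holds for $\w$-universal uniform spaces that are not $P$-spaces. It holds for all Tychonoff spaces if $\mathfrak e^\sharp=\w_1$, and fails for some of them otherwise \cite[Theorems 1.1, 1.2 and Corollary 9.8]{BL}.
\item[(d)] For $\w$-narrow $X$ the character of $\FG_u(X)$ equals $\cof(\U_X^\w)$ (Nickolas and Tkachenko \cite{NT}).
\item[(e)] If $\cov^\sharp(X)\le\add(X)$, then $\Tau_e(\FG_u(X))\cong\U_X^\w$ (Gong and Peng \cite{GP}). They ask whether this holds for every $\w$-narrow $X$.
\end{enumerate}
Three problems are posed in \cite{BL}. Problem 6.3 asks whether the provisos in (b) can be removed. Problem 9.11 asks for a ZFC characterization of the Tychonoff spaces $X$ for which $\FG(X)$ has an $\w^\w$-base. Problem 12.3 concerns increasing unions. We solve all three, and we solve the second one for arbitrary uniform spaces.

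For a poset $P$ let $\LB(X,P)\subset P^X$ consist of the {\em uniformly locally bounded} maps, that is, of the maps $f$ for which there is $U\in\U_X$ such that every set $f(U[x])$ has an upper bound in $P$. Put
$$\U_X^{(0)}=\U_X,\qquad \U_X^{(n+1)}=\LB\big(X,\U_X^{(n)}\big).$$
An element of $\U^{(n)}_X$ can be viewed as a map $X^n\to\U_X$. This construction is modelled on Isbell's semi-uniform product \cite{Isb}.

\begin{theorem}\label{t:main} Let $X$ be a uniform space. Consider the conditions:
\begin{enumerate}
\item[$(\FG)$] $\FG_u(X)$ has an $\w^\w$-base;
\item[$(\Lin)$] $\Lin_u(X)$ has an $\w^\w$-base;
\item[$(\U)$] $X$ is $\w^\w$-based;
\item[$(\U^*)$] $\U_X^{(n)}$ is $\w^\w$-dominated for every $n\in\w$;
\item[$(s)$] $X$ is separable;
\item[$(S)$] $X$ is separable or $\cov^\sharp(X)\le\add(X)$.
\end{enumerate}
Then
\begin{enumerate}
\item[\textup{(1)}] $(\Lin)\Lra(\U{\wedge}s)\Ra(\FG)\Lra(\U^*)$.
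\item[\textup{(2)}] If $X$ is not a $P_u$-space, then $(\FG)\Lra(\Lin)\Lra(\U{\wedge}s)$.
\item[\textup{(3)}] If $\cov^\sharp(X)$ is not weakly inaccessible, then $(\FG)$ holds if and only if $\U_X^{(3)}$ is $\w^\w$-dominated.
\item[\textup{(4)}] If $\mathfrak e^\sharp=\w_1$, then $(\FG)\Lra(\U{\wedge}S)$.
\end{enumerate}
\end{theorem}

For groups this rests on a computation of the cofinal type itself, which applies to bases indexed by any directed set. A family of subsets of $X$ is {\em uniformly locally finite} if, for some entourage $W$, each $W$-ball meets only finitely many of its members. We call $X$ {\em point-finite} if for each $U\in\U_X$ it has a uniformly locally finite cover by subsets of $U$-balls. All Tychonoff spaces and all $P_u$-spaces are point-finite (Lemma~\ref{l:pf}).

\begin{theorem}\label{t:type} Let $X$ be a non-discrete uniform space, $\kappa=\add(X)$ and $\theta=\cov^\sharp(X)$.
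\begin{enumerate}
\item[\textup{(1)}] If $X$ is point-finite or $\theta$ is not weakly inaccessible, then
$$\Tau_e(\FG_u(X))\cong\prod_{n\in\w}\U_X^{(n)}.$$
In particular, this formula holds for every Tychonoff space.
\item[\textup{(2)}] If $\theta\le\kappa$, then $\Tau_e(\FG_u(X))\cong\U_X^\w$.
\item[\textup{(3)}] If $\theta>\kappa$, and either $\theta=\lambda^+$ or $\theta=\lambda$ is singular, then
$$\Tau_e(\FG_u(X))\cong\U_X^{(3)}\cong\big(\U_X\times\LB(X,\kappa)\big)^\lambda,$$
and the character of $\FG_u(X)$ equals $\cof(\U_X^\lambda)$.
\end{enumerate}
\end{theorem}

Statement (2) is the theorem of Gong and Peng, included for completeness. The character formula extends (d). The next theorem shows that the factor $\LB(X,\kappa)$ cannot be dropped, and that $(\U^*)$ cannot in general be cut off at a fixed finite level.

\begin{theorem}\label{t:sharp}\
\begin{enumerate}
\item[\textup{(1)}] There is a Lindel\"of space $X$ with $\U_X^\w\not\succcurlyeq\Tau_e(\FG(X))$.
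\item[\textup{(2)}] It is consistent that there is a Tychonoff space $X$ with $\add(X)=\w_1$, $\cov^\sharp(X)=\w_2$ and $\w^\w\succcurlyeq\U_X^{\w_1}$ such that $\FG(X)$ has no $\w^\w$-base.
\item[\textup{(3)}] Let $n\ge3$. The existence of a Tychonoff space $X$ such that $\w^\w\succcurlyeq\U_X^{(n)}$ and $\FG(X)$ has no $\w^\w$-base is equiconsistent with the existence of an inaccessible cardinal.
\end{enumerate}
\end{theorem}

\begin{remark} Theorem~\ref{t:sharp}(1) answers the question in (e) negatively in ZFC. Under $\w_1=\mathfrak b$ a negative answer can already be read off from \cite[Example 9.10]{BL}.
\end{remark}

Theorems~\ref{t:type}, \ref{t:main} and \ref{t:sharp} are proved in Sections~\ref{s:pf-type}, \ref{s:pf-main} and \ref{s:sharp}. Problem 12.3 of \cite{BL} is solved in Section~\ref{s:ind}.

\section{Reductions between posets}

All posets below are directed. A map $\Phi:Q\to P$ is {\em Tukey} if preimages of bounded sets are bounded, and $Q\le_TP$ means that such a map exists. We call $Q$ {\em complete} if each of its bounded subsets (including the empty one) has a supremum. Clearly $P\succcurlyeq Q$ implies $Q\le_TP$. For complete $Q$ the converse is witnessed by $p\mapsto\sup\{q:\Phi(q)\le p\}$. A poset is {\em $\kappa$-directed} if its subsets of size $<\kappa$ are bounded.

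Filters and infinite cardinals are complete posets, and completeness passes to products and from $P$ to $\LB(X,P)$. If a complete poset $P$ is $\add(X)$-directed, then so is $\LB(X,P)$: intersect the entourages and take pointwise suprema. Hence every $\U_X^{(n)}$ is complete and $\add(X)$-directed. Evaluation at a point gives $\U_X^{(n+1)}\succcurlyeq\U_X^{(n)}$, and therefore
\begin{equation}\label{e:power}
\prod_{n\in\w}\U_X^{(n)}\cong\prod_{n\in\w}\big(\U_X^{(n)}\big)^\w.
\end{equation}

Let $X$ be non-discrete and $\kappa=\add(X)$. Fix a decreasing sequence $(W_\xi)_{\xi<\kappa}$ of entourages whose intersection is not an entourage. The map
\begin{equation}\label{e:pi}
\pi:\U_X\to\kappa,\qquad \pi(U)=\min\{\xi:U\not\subset W_\xi\},
\end{equation}
is monotone, and $U\subset W_\xi$ implies $\pi(U)>\xi$. In particular $\U_X\succcurlyeq\kappa$.

\begin{lemma}\label{l:pf} Totally bounded uniform spaces, $P_u$-spaces and Tychonoff spaces are point-finite.
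\end{lemma}

\begin{proof} In the first case use finite covers. In the second, the uniformity has a base of equivalence relations, and we use the corresponding partitions. Now let $d$ be a continuous pseudometric on a Tychonoff space. By Stone's theorem \cite[4.4.1]{Eng} there is a cover by sets of $d$-diameter $<1$ which is locally finite in $(X,d)$. The $d$-open sets meeting only finitely many of its members form an open cover of a pseudometric space. Such a cover is normal, so it is uniform for the universal uniformity.
\end{proof}

The next theorem makes the sequence $(\U_X^{(n)})$ stabilize. Choosing the ball of least index, as its proof does, goes back to Rudin's proof of Stone's theorem \cite{Rud}.

\begin{theorem}\label{t:collapse} Let $\kappa\le\lambda$ be infinite cardinals with $\kappa$ regular, let $X$ be a uniform space with $\cov^\sharp(X)\le\lambda^+$, and let $P$ be a complete $\kappa$-directed poset. Then
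$$\U_X\times P^\lambda\times\LB(X,\kappa)^\lambda\succcurlyeq\LB(X,P).$$
\end{theorem}

\begin{proof} For each ordinal $\beta\le\lambda$ of cofinality $\kappa$ fix a non-decreasing unbounded map $e_\beta:\beta\to\kappa$. Put $r_k=1-2^{-k-1}$ for $k\in\w$.

Given $f\in\LB(X,P)$, choose a uniformly continuous pseudometric $d^f$ such that $f$ is bounded on every open $d^f$-ball of radius $2$. Choose points $c_j^f$, $j<\lambda$, such that the open balls of radius $\frac12$ around them cover $X$. Let $p^f(j)\in P$ bound $f$ on the open ball of radius $2$ around $c^f_j$. Define
$$m^f_k(x)=\min\{j:d^f(x,c^f_j)<r_k\},\qquad
\varphi^f_{\beta,k}(x)=\begin{cases}e_\beta(m^f_{k+1}(x))&\text{if }m^f_k(x)<\beta,\\0&\text{otherwise.}\end{cases}$$
If $d^f(x,y)<r_{k+1}-r_k$, then $m^f_{k+1}(y)\le m^f_k(x)$. So, on a set of diameter $<r_{k+1}-r_k$, the function $\varphi^f_{\beta,k}$ either vanishes or is bounded by $e_\beta(m_k^f(x))$, where $x$ is any point of the set with $m^f_k(x)<\beta$. Thus $\varphi^f_{\beta,k}\in\LB(X,\kappa)$. There are at most $\lambda$ pairs $(\beta,k)$, so it suffices to show that the map
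$$f\mapsto\big(\{(x,y):d^f(x,y)<1\},\;p^f,\;(\varphi^f_{\beta,k})_{\beta,k}\big)$$
is Tukey. Suppose that the image of $\F\subset\LB(X,P)$ is bounded by $(U,p,(\varphi_{\beta,k}))$. Fix $x\in X$ and put $J^f=\{j:d^f(x,c^f_j)<1\}$.

We claim that some set $C\subset\lambda$ of size $<\kappa$ meets $J^f$ for all $f\in\F$. Suppose not. For each $f$ the non-increasing sequence $(m_k^f(x))_{k\in\w}$ takes finitely many values, all in $J^f$. Hence we can recursively choose $f_\nu\in\F$, $\nu<\kappa$, such that $J^{f_\nu}$ contains none of the ordinals $m_k^{f_\mu}(x)$ with $\mu<\nu$ and $k\in\w$. Write $m_k^\nu=m_k^{f_\nu}(x)$. For each $k$ the map $\nu\mapsto m_k^\nu$ is injective. Let $\beta_k\le\lambda$ be the least ordinal such that $m^\nu_k<\beta_k$ for $\kappa$ many $\nu$. It is the supremum of the first $\kappa$ values of this map, so it has cofinality $\kappa$.

Since $m^\nu_{k+1}\le m^\nu_k$, we have $\beta_{k+1}\le\beta_k$. Therefore $\beta_{k+1}=\beta_k=:\beta$ for some $k$. For the $\kappa$ many $\nu$ with $m_k^\nu<\beta$ we get $e_\beta(m^\nu_{k+1})\le\varphi_{\beta,k}(x)$. So the corresponding ordinals $m^\nu_{k+1}$ are bounded below $\beta$. This contradicts the minimality of $\beta_{k+1}$ and proves the claim.

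Let $q\in P$ bound $p(C)$. Given $f\in\F$, take $j\in C\cap J^f$. Every $y\in U[x]$ satisfies $d^f(y,c_j^f)<2$, whence $f(y)\le p^f(j)\le q$. Thus the pointwise supremum of $\F$ exists and is bounded on every $U$-ball.
\end{proof}

\section{Uniform spaces with an $\w^\w$-base}

For a symmetric reflexive relation $U$ on $X$, a set is {\em $U$-separated} if no two of its distinct points are $U$-related. A set is {\em uniformly discrete} if it is $U$-separated for some entourage $U$. The proof below uses the passage from $\w^\w$ to $\w^{<\w}$ familiar from \cite{CO} and \cite{Ban}.

\begin{theorem}\label{t:sep} Let $X$ be an $\w^\w$-based uniform space. Suppose that there is a monotone family $(f_\alpha)_{\alpha\in\w^\w}$ in $\w^X$ such that every function $X\to\w$ with countable uniformly discrete support is majorized by some $f_\alpha$. Then $X$ is separable.
\end{theorem}

\begin{proof} We use the following obvious fact.
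\begin{itemize}
\item[$(*)$] If $\alpha\in\w^\w$ and $H_n\subset\w^\w$ is a finite set of extensions of $\alpha|n$ for each $n$, then $\bigcup_nH_n$ is bounded in $\w^\w$.
\end{itemize}
Let $(U_\alpha)_{\alpha\in\w^\w}$ be a monotone base of symmetric entourages. For $s\in\w^n$ put
$$U_s=\bigcap_{\beta\supset s}U_\beta,\qquad N_s=\{x\in X:f_\beta(x)\le n\text{ for all }\beta\supset s\}.$$
By $(*)$, $X=\bigcup_nN_{\alpha|n}$ for every $\alpha$.

Let $U$ be a symmetric entourage, and call a set {\em $U$-bounded} if finitely many $U$-balls cover it. We show that the $U$-bounded sets $N_s$ cover $X$. This is clear if all $N_s$ are $U$-bounded. Otherwise list the remaining ones as $(N_{s_k})_{k\in\w}$, each infinitely often, and choose $x_k\in N_{s_k}\setminus\bigcup_{j<k}U[x_j]$. There is $\alpha$ with $f_\alpha(x_k)\ge k$ for all $k$. The function $f_\alpha$ is unbounded on every $N_{s_k}$ and bounded on every $N_{\alpha|n}$. So all the sets $N_{\alpha|n}$ are $U$-bounded, and they cover $X$.

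Let $\mathcal N$ be the countable family of finite intersections of the sets $N_s$. Whenever $M\in\mathcal N$, $s\in\w^n$ and $M$ has no $U_s$-separated subset of size $n+1$, fix a maximal $U_s$-separated subset of $M$. The union $Z$ of these finite sets is countable. We prove that it is dense.

Fix $x\in X$ and $\alpha\in\w^\w$. Take a decreasing sequence $(M_n)$ in $\mathcal N$ such that $x\in\bigcap_nM_n$ and every $N_s$ containing $x$ contains some $M_n$. Suppose that each $M_n$ has a $U_{\alpha|n}$-separated subset $E_n$ of size $n+1$. This is witnessed by finitely many extensions of $\alpha|n$. By $(*)$ there is $\gamma$ such that all $E_n$ are $U_\gamma$-separated. Take a symmetric entourage $U$ with $U\circ U\subset U_\gamma$. Some $M_m$ is $U$-bounded, while a $U$-ball contains at most one point of each $E_n$. This is impossible for large $n$. Hence some $M_n$ has no such subset, and $x\in M_n\subset U_{\alpha|n}[Z]\subset U_\alpha[Z]$.
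\end{proof}

\section{Free topological vector spaces over uniform spaces}

We identify $X$ with its canonical image in $\Lin_u(X)$ and in $\FG_u(X)$.

\begin{theorem}\label{t:V} The space $\Lin_u(X)$ has an $\w^\w$-base if and only if $X$ is separable and $\w^\w$-based.
\end{theorem}

\begin{proof} In view of (b), we only need to prove that $X$ is separable when $\Lin_u(X)$ has an $\w^\w$-base $(V_\alpha)_{\alpha\in\w^\w}$ at zero. As in \cite[Theorem 5.5]{BL}, consider the monotone family
$$f_\alpha(x)=\min\{n\in\w:2^{-n}x\in V_\alpha\},\qquad x\in X.$$
We check the hypothesis of Theorem~\ref{t:sep}. Let $(x_k)$ be a one-to-one enumeration of a countable uniformly discrete set, and let $n_k\in\w$. Choose a uniformly continuous pseudometric $d$ with $d(x_j,x_k)\ge3$ for $j\ne k$, and put $h_k(x)=\max\{0,1-d(x,x_k)\}$. Let $L_0[0,1]$ be the space of measurable functions with the $F$-norm $\|u\|=\int_0^1\min\{1,|u|\}$, and define
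$$\psi:X\to L_0[0,1],\qquad\psi(x)=\sum_k2^{n_k}\mathbf 1_{[0,h_k(x))}.$$
If $d(x,y)<1$, then $h_k(x)+h_k(y)>0$ for at most one $k$, so $\|\psi(x)-\psi(y)\|\le d(x,y)$. Hence $\psi$ extends to a continuous linear operator $\bar\psi$ on $\Lin_u(X)$. Choose $\alpha$ with $\|\bar\psi(v)\|<1$ for all $v\in V_\alpha$. For $n\le n_k$ we have $\|\bar\psi(2^{-n}x_k)\|=1$. Therefore $f_\alpha(x_k)>n_k$ for all $k$.
\end{proof}

\section{Free topological groups}\label{s:F}

In this section $G=\FG_u(X)$. For a family of entourages $(U_{g,k})_{g\in G,\,k\in\w}$ let $N((U_{g,k}))$ be the set of all finite products $w_1\cdots w_m$ such that
$$w_i=g_i\,y_i^{\e_i}z_i^{-\e_i}g_i^{-1},\qquad \e_i=\pm1,\quad (y_i,z_i)\in U_{g_i,k_i},$$
where $k_1,\dots,k_m$ are pairwise distinct. We shall use the following description, due to Pestov \cite{P}; see \cite[Theorem 7.2]{BL}.

\begin{theorem}\label{t:Pestov} The sets $N((U_{g,k}))$ form a neighborhood base at the unit of $G$.
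\end{theorem}

For $V\in\Tau_e(G)$ and $g\in G$ the set
$$V_g=\{(y,z)\in X\times X:gy^\e z^{-\e}g^{-1}\in V\text{ for }\e=\pm1\}$$
is an entourage, and $V_{gh}=(g^{-1}Vg)_h$. For $\bar\e\in\{-1,1\}^n$ define a map $\Theta_{\bar\e}(V):X^n\to\U_X$ by
$$\Theta_{\bar\e}(V)(x_1,\dots,x_n)=V_{x_1^{\e_1}\cdots x_n^{\e_n}}.$$
We write $\Theta_n$ when all signs are positive.

\begin{proposition}\label{p:upper} Each $\Theta_{\bar\e}$ is a monotone map $\Tau_e(G)\to\U_X^{(n)}$, and $\prod_n\U_X^{(n)}\succcurlyeq\Tau_e(G)$.
\end{proposition}

\begin{proof} Monotonicity is clear. We prove $\Theta_{\bar\e}(V)\in\U_X^{(n)}$ by induction on $n$, the case $n=0$ being trivial. If $\bar\e=(\e,\bar\e')$, then $\Theta_{\bar\e}(V)(x)=\Theta_{\bar\e'}(x^{-\e}Vx^\e)$. Take a symmetric $W\in\Tau_e(G)$ with $W^3\subset V$. If $(y,x)\in W_e$, then $y^\e=wx^\e$ for some $w\in W$, and so $y^{-\e}Vy^\e\supset x^{-\e}Wx^\e$. Hence $\Theta_{\bar\e}(V)$ is bounded on the ball $W_e[x]$ by $\Theta_{\bar\e'}(x^{-\e}Wx^\e)\in\U_X^{(n-1)}$.

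Given $f_{\bar\e,k}\in\U_X^{(n)}$ for all $n,k\in\w$ and $\bar\e\in\{-1,1\}^n$, put $U_{g,k}=f_{\bar\e,k}(x_1,\dots,x_n)$, where $x_1^{\e_1}\cdots x_n^{\e_n}$ is the reduced form of $g$. The map $(f_{\bar\e,k})\mapsto N((U_{g,k}))$ is monotone. To see that it is cofinal, fix $V\in\Tau_e(G)$ and choose $O_k\in\Tau_e(G)$ with $O_0^3\subset V$ and $O_{k+1}^3\subset O_k$. A product of elements taken from sets $O_k$ with distinct indices, the least of which is $j$, belongs to $O_j^3\subset V$; this follows by induction on the number of factors. So the choice $f_{\bar\e,k}=\Theta_{\bar\e}(O_k)$ gives a neighborhood contained in $V$. It remains to apply \eqref{e:power}.
\end{proof}

For the opposite reduction we must construct small neighborhoods. We describe the requirements by trees, in the spirit of the uniform covering trees of \cite{NT}.

\begin{definition} A {\em scheme} on $X$ consists of a tree $T$ of finite sequences with root $\emptyset$, entourages $U_t$ for $t\in T$, and non-empty sets $A_t\subset X$ for $t\in T\setminus\{\emptyset\}$. We require that, for each $t\in T$, the sets $A_s$ indexed by the immediate successors $s$ of $t$ form a uniformly locally finite family. The {\em box} of a node $t$ of length $n$ is $A_{t|1}\times\dots\times A_{t|n}$.
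\end{definition}

\begin{theorem}\label{t:scheme} For every scheme on $X$ there is $V\in\Tau_e(G)$ such that $V_{x_1\cdots x_n}\subset U_t$ whenever $(x_1,\dots,x_n)$ belongs to the box of $t\in T$.
\end{theorem}

The proof uses a triangular action of $G$. It replaces the homomorphisms into affine groups used in \cite[Theorem 9.1]{BL}, which require universality assumptions on $X$.

\begin{proof} For $t\in T$ choose a uniformly continuous pseudometric $\rho_t\le1$ such that $\rho_t(y,z)<1$ implies $(y,z)\in U_t$, and each open $\rho_t$-ball of radius $1$ meets $A_s$ for only finitely many immediate successors $s$ of $t$. Let $S=T\sqcup(T\times X)$. To every $s\in S\setminus\{\emptyset\}$ we assign a node $s^-\in T$ and a function $h_s:X\to[0,1]$:
\begin{itemize}
\item if $s\in T$, then $s^-$ is its predecessor and $h_s(x)=1-\rho_{s^-}(x,A_s)$;
\item if $s=(t,z)\in T\times X$, then $s^-=t$ and $h_s(x)=\rho_t(x,z)$.
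\end{itemize}
Each $h_s$ is $1$-Lipschitz with respect to $\rho_{s^-}$.

Let $\zeta(r)=\min\{1,\max\{0,4r-2\}\}$, so that $\zeta(r)=0$ for $r\le\frac12$ and $\zeta(r)=1$ for $r\ge\frac34$. For $n\in\IZ$ and $x\in X$ define $L_{n,x}:\ell_\infty(S)\to\ell_\infty(S)$ by
$$(L_{n,x}p)(s)=\begin{cases}p(s)+\zeta(p(s^-))\,h_s(x)&\text{if $s\ne\emptyset$ and $s^-$ has length $n$},\\ p(s)&\text{otherwise.}\end{cases}$$
This map does not change the coordinates indexed by nodes of length $n$. Hence it is invertible, the inverse being obtained by changing the sign. Both maps are $5$-Lipschitz. The formula $(n,p)\cdot x=(n+1,L_{n,x}p)$ determines a right action of the abstract free group $G$ on $\IZ\times\ell_\infty(S)$. Let $p*g$ denote the second coordinate of $(0,p)\cdot g$. If $g$ has exponent sum zero, then $p*(gh)=(p*g)*h$.

Let $o\in\ell_\infty(S)$ be the characteristic function of the root, and let $B$ be the closed ball of radius $\frac12$ around $o$. For every $g\in G$ there is a finite set $F_g\subset T$ such that
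\begin{equation}\label{e:active}
(p*g)(t)\le\tfrac12\quad\text{for all }p\in B\text{ and }t\in T\setminus F_g.
\end{equation}
Indeed, take $F_e=\{\emptyset\}$. If $F_g$ works for $g$, then the finite set
$$F_g\cup\{s\in T\setminus\{\emptyset\}:s^-\in F_g,\ h_s(x)>0\}$$
works for $gx^{\pm1}$, because the last letter does not change the other coordinates in $T$.

Put $d_g=\max_{t\in F_g}\rho_t$. By \eqref{e:active}, for $p\in B$, $y,z\in X$ and $\e=\pm1$ we have $\|p*(gy^\e)-p*(gz^\e)\|\le d_g(y,z)$. Acting by $z^{-\e}g^{-1}$, we obtain
$$\|p*(gy^\e z^{-\e}g^{-1})-p\|\le5^{|g|+1}d_g(y,z),$$
where $|g|$ is the length of $g$. Let
$$U_{g,k}=\{(y,z):5^{|g|+1}d_g(y,z)<2^{-k-3}\},\qquad V=N((U_{g,k})).$$
Apply the factors of an element of $V$ to $o$ one after another. Since $\sum_k2^{-k-3}=\frac14$, the point never leaves $B$, and
\begin{equation}\label{e:quarter}
\|o*w-o\|\le\tfrac14\quad\text{for all }w\in V.
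\end{equation}

Let $(x_1,\dots,x_n)$ belong to the box of $t$, and put $g=x_1\cdots x_n$. If $\|p-o\|\le\frac14$, then $(p*(x_1\cdots x_k))(t|k)\ge\frac34$ for all $k\le n$. This is clear for $k=0$. For $k>0$ the coordinate $t|k$ starts at a value $\ge-\frac14$ and is changed only by the $k$th letter, which by induction adds $1$ to it. Consequently,
$$(p*(gy))(t,z)=p(t,z)+\rho_t(y,z)\quad\text{for all }y,z\in X.$$
Now let $(y,z)\in V_g$ and $p=o*(gyz^{-1}g^{-1})$. Then $o*(gy)=p*(gz)$. Comparing the coordinates $(t,z)$ and using \eqref{e:quarter}, we get $\rho_t(y,z)=p(t,z)\le\frac14$. Hence $(y,z)\in U_t$.
\end{proof}

\begin{proposition}\label{p:lower1} If $X$ is point-finite, then $\Tau_e(G)\succcurlyeq\prod_n\U_X^{(n)}$.
\end{proposition}

\begin{proof} For every $f\in\U_X^{(n)}$ there is a scheme in which each $\bar x\in X^n$ lies in the box of a node $t$ of length $n$ with $U_t\subset f(\bar x)$. For $n=0$ take the root alone. For $n>0$ take a uniformly locally finite cover $(A_i)$ of $X$ such that $f$ is bounded on $A_i$ by some $f_i\in\U_X^{(n-1)}$. Place the sets $A_i$ on the first level, and graft a scheme for $f_i$ at the $i$th node.

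Fix $a\in X$ and consider the monotone map $V\mapsto(\Theta_n(a^{-n}Va^n))_{n\in\w}$. Given $(f_n)\in\prod_n\U_X^{(n)}$, take a branch $\emptyset=t_0,t_1,\dots$ with $A_{t_n}=\{a\}$ for $n>0$, and graft a scheme for $f_n$ at $t_n$. Adding one set to a family preserves uniform local finiteness, so the result is a scheme. Theorem~\ref{t:scheme} gives $V$ with $V_{a^nx_1\cdots x_n}\subset f_n(x_1,\dots,x_n)$ for all $n$ and all $x_i$. Thus the map is cofinal.
\end{proof}

The second lower bound does not require point-finiteness.

\begin{proposition}\label{p:lower2} Let $X$ be non-discrete, $\kappa=\add(X)$ and $\theta=\cov^\sharp(X)$. If $1\le\lambda<\theta$, or if $\lambda=\theta$ is singular, then each of the posets $\Tau_e(G)$ and $\U_X^{(3)}$ dominates $Q=(\U_X\times\LB(X,\kappa))^\lambda$.
\end{proposition}

\begin{proof} Taking maximal separated sets, we see that $X$ has uniformly discrete subsets of all cardinalities $<\theta$. So there are uniformly discrete sets $D$ and $D_x$, $x\in D$, such that $\Lambda=\bigcup_{x\in D}\{x\}\times D_x$ has size $\lambda$. (In the singular case let $D$ have size $\cof(\lambda)$ and let the sizes of the $D_x$ be cofinal in $\lambda$.) Fix $a\in X$ and, using \eqref{e:pi}, define a monotone map
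$$R:\U_X^{(3)}\to Q,\qquad R(f)=\big(f(t,a),\;\pi\circ f(t,\cdot)\big)_{t\in\Lambda}.$$
It suffices to prove that $R\circ\Theta_3$ is cofinal.

Let $(E_t,\varphi_t)_{t\in\Lambda}\in Q$. For each $t$ there is a uniformly locally finite cover $(A_{t,i})_i$ of $X$ such that $\varphi_t$ is bounded on $A_{t,i}$ by some $\xi_{t,i}<\kappa$. For $\kappa=\w$ take the fibers of $\varphi_t$, and for $\kappa>\w$ use Lemma~\ref{l:pf}. Form a scheme whose first level consists of the singletons of $D$, and in which $\{x\}$ is followed by the singletons of $D_x$. The second-level node $t\in\Lambda$ is followed by the sets $A_{t,i}$, with the entourages $E_t\cap W_{\xi_{t,i}}$. All other entourages equal $X\times X$. For the neighborhood $V$ given by Theorem~\ref{t:scheme} we have $\Theta_3(V)(t,x)\subset E_t\cap W_{\varphi_t(x)}$ for all $t\in\Lambda$ and $x\in X$. Hence $R(\Theta_3(V))\ge(E_t,\varphi_t)_{t\in\Lambda}$.
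\end{proof}

\section{Proof of Theorem~\ref{t:type}}\label{s:pf-type}

Put $G=\FG_u(X)$. For point-finite $X$, the formula in (1) follows from Propositions~\ref{p:upper} and \ref{p:lower1}. For the other spaces it is obtained in the course of proving (2) and (3), which together cover all cases where $\theta$ is not weakly inaccessible.
\smallskip

2. Let $\theta\le\kappa$. Then $X$ is totally bounded or a $P_u$-space, and hence point-finite. If $P$ is $\kappa$-directed, then every member of $\LB(X,P)$ is bounded, so $\LB(X,P)\cong P$. Therefore $\U_X^{(n)}\cong\U_X$ for all $n$, and $\Tau_e(G)\cong\U_X^\w$.
\smallskip

3. Here $\lambda\ge\kappa$. Put $Q=(\U_X\times\LB(X,\kappa))^\lambda$, and note that $Q^\lambda\cong Q$. By Theorem~\ref{t:collapse} and induction, $Q\succcurlyeq\U_X^{(n)}$ for every $n$. Propositions~\ref{p:upper} and \ref{p:lower2} now give
$$\U_X^{(3)}\succcurlyeq Q\cong Q^\w\succcurlyeq\prod_n\U_X^{(n)}\succcurlyeq\Tau_e(G)\succcurlyeq Q\succcurlyeq\U_X^{(3)}.$$

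The character of $G$ is thus $\cof(Q)$, which is at least $\mu:=\cof(\U_X^\lambda)$. For the reverse inequality take a cofinal set $\mathcal C\subset\U_X^\lambda$ of size $\mu$, consisting of sequences of symmetric entourages. Since $\U_X\succcurlyeq\kappa$, there is also a cofinal set $\mathcal B\subset\kappa^{\lambda\times\lambda}$ of size $\le\mu$. For each $(U_i)\in\mathcal C$ fix points $c_{ij}$ with $X=\bigcup_{j<\lambda}U_i[c_{ij}]$ for all $i<\lambda$. For $b\in\mathcal B$ put
$$\varphi_i(x)=\min\{b(i,j):x\in(U_i\circ U_i)[c_{ij}]\}.$$
The function $\varphi_i$ is bounded on $U_i$-balls. It majorizes any $\psi_i:X\to\kappa$ that is bounded by $b(i,j)$ on $(U_i\circ U_i)[c_{ij}]$ for each $j$. Hence the resulting elements $(U_i,\varphi_i)_{i<\lambda}$, at most $\mu$ in number, are cofinal in $Q$. \qed
\smallskip

One case of the computation of the cofinal type remains open. It does not arise for Tychonoff spaces and is not needed for Theorem~\ref{t:main}.

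\begin{problem} Does the formula in Theorem~\ref{t:type}(1) hold for uniform spaces that are not point-finite and have weakly inaccessible sharp covering number?
\end{problem}

\section{Proof of Theorem~\ref{t:main}}\label{s:pf-main}

The equivalence $(\Lin)\Lra(\U{\wedge}s)$ is Theorem~\ref{t:V}, and $(\U{\wedge}s)\Ra(\U{\wedge}S)\Ra(\FG)$ holds by (a). The remaining assertions are trivial for discrete $X$, so assume that $X$ is not discrete. Put $\kappa=\add(X)$. By Proposition~\ref{p:lower2} with $\lambda=1$, the condition $(\FG)$ implies $\w^\w\succcurlyeq\U_X\times\LB(X,\kappa)$, and in particular it implies $(\U)$.
\smallskip

2. Let $\kappa=\w$. Every function $X\to\w$ with uniformly discrete support belongs to $\LB(X,\w)$. So Theorem~\ref{t:sep} gives $(\FG)\Ra(\U{\wedge}s)$.
\smallskip

1. Proposition~\ref{p:upper} and $(\w^\w)^\w\cong\w^\w$ give $(\U^*)\Ra(\FG)$. Conversely, assume $(\FG)$. If $X$ is a $P_u$-space, then it is point-finite. Otherwise it is separable by (2), so $\cov^\sharp(X)\le\w_1$. In both cases Theorem~\ref{t:type}(1) applies and yields $(\U^*)$.
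\smallskip

3. This follows from Theorem~\ref{t:type}(2,3), since $\U_X^{(3)}\cong\U_X$ when $\cov^\sharp(X)\le\kappa$.
\smallskip

4. Assume $(\FG)$ and the failure of $(S)$. Then $\kappa>\w$ by (2), and $\kappa<\cov^\sharp(X)$. Proposition~\ref{p:lower2} with $\lambda=\kappa$ gives $\w^\w\succcurlyeq\U_X^\kappa\succcurlyeq\kappa^\kappa$. This contradicts $\mathfrak e^\sharp=\w_1$. \qed

\section{Proof of Theorem~\ref{t:sharp}}\label{s:sharp}

We first prove two non-reducibility results and then transfer them to $\w^\w$ by forcing. For a regular cardinal $\mu$ let $L_\mu=\mu\cup\{\infty\}$, where the points of $\mu$ are isolated and the neighborhoods of $\infty$ have complements of size $<\mu$.

\begin{proposition}\label{p:ex1} Let $\kappa=\kappa^{<\kappa}$ be an infinite regular cardinal and $X=L_\kappa\sqcup L_{\kappa^+}$. Then $\add(X)=\kappa$, $\cov^\sharp(X)=\kappa^+$ and $\U_X^\kappa\not\succcurlyeq\LB(X,\kappa)$.
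\end{proposition}

\begin{proof} A base of $\U_X$ is given by the partitions of $X$ into a tail of $L_\kappa$, a tail of $L_{\kappa^+}$, and singletons. This yields the two cardinals, and shows that $\U_X^\kappa\cong\kappa^\kappa\times\kappa^+$.

Suppose that $\U_X^\kappa\succcurlyeq\LB(X,\kappa)$. Then some monotone family $(f_{p,\eta})$ in $\kappa^{\kappa^+}$, indexed by $\kappa^\kappa\times\kappa^+$, majorizes all functions with support of size $\le\kappa$. A non-decreasing map $\kappa^+\to\kappa$ is bounded, so $f_p=\sup_\eta f_{p,\eta}$ still belongs to $\kappa^{\kappa^+}$. For $\nu<\kappa$ and $s\in\kappa^\nu$ put
$$N_s=\{\xi<\kappa^+:f_q(\xi)\le\nu\text{ for all }q\supset s\}.$$
Any sequence $(q_\nu)_{\nu<\kappa}$ with $q_\nu\supset p|\nu$ is bounded in $\kappa^\kappa$. Hence $\bigcup_\nu N_{p|\nu}=\kappa^+$ for each $p$. There are at most $\kappa$ sets $N_s$, so some function with support of size $\le\kappa$ is unbounded on every $N_s$ of size $\kappa^+$. If $f_p$ majorizes it, then all $N_{p|\nu}$ have size $\le\kappa$, and they cannot cover $\kappa^+$.
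\end{proof}

\begin{proposition}\label{p:ex2} If there is a strongly inaccessible cardinal $\theta$, then there is a $P$-space $X$ with one non-isolated point such that $\U_X^{(n+2)}\not\le_T\U_X^{(n)}$ for every $n$.
\end{proposition}

\begin{proof} Consider the {\em blocks} $D_0=\{0\}\times\w_1$ and $D_\alpha=\{\alpha\}\times\alpha$ for $0<\alpha<\theta$, and let $D$ be their union. Let $I$ be the $\sigma$-ideal of the sets $A\subset D$ which meet at most $\w_1$ blocks and have countable intersection with $D_0$. Let $X=D\cup\{\infty\}$, where the points of $D$ are isolated and the neighborhoods of $\infty$ are the complements of members of $I$.

Let $\IT_n$ be the set of trees $q\subset D^{\le n}$ such that $\{d:t^\frown d\in q\}\in I$ for all $t\in q$, ordered by inclusion. We claim that $\U_X^{(n)}$ is Tukey equivalent to $\IT_{n+1}$. Clearly $\U_X\cong I\cong\IT_1$. For a complete poset $P$ let $\Sigma P$ consist of the maps $g:A\to P$ with $A\in I$, ordered by inclusion of domains and pointwise comparison. The operation $\Sigma$ preserves $\le_T$, and $\IT_{n+1}\cong\Sigma\IT_n$. Sending $g$ to its domain and its extension by the least element of $P$ shows that $\Sigma P\le_TI\times\LB(X,P)$. Sending $f$ to $(f|A,p)$, where $A\in I$ and $p$ bounds $f$ off $A$, shows that $\LB(X,P)\le_T\Sigma P\times P$. Since $P$ is Tukey below both $\Sigma P$ and $\LB(X,P)$, these two posets are Tukey equivalent whenever $I\le_TP$. The claim follows by induction.

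Suppose, then, that $n\ge1$ and $\Phi:\IT_{n+2}\to\IT_n$ is Tukey. Let $S_\gamma$ be the set of finite sequences in $\bigcup_{\alpha<\gamma}D_\alpha$. For $\gamma\ge\w_1$ it has size $|\gamma|$. Every member of $\IT_n$ is contained in some $S_\gamma$ with $\gamma<\theta$.
\smallskip

{\em Step 1.} For all $\sigma\in\IT_n$ and $t\in D^{n+1}$ there are $\delta(\sigma,t)<\theta$ and $d(\sigma,t)\in D_0$ such that, for every $f\in\IT_{n+2}$,
\begin{equation}\label{e:local}
\Phi(f)\cap S_{\delta(\sigma,t)}\subset\sigma\quad\Longrightarrow\quad t^\frown d(\sigma,t)\notin f.
\end{equation}
Otherwise we can recursively choose $0<\delta_\nu<\theta$ and $f_\nu\in\IT_{n+2}$, for $\nu<\w_1$, so that
$$\bigcup_{\mu<\nu}\Phi(f_\mu)\subset S_{\delta_\nu},\qquad \Phi(f_\nu)\cap S_{\delta_\nu}\subset\sigma,\qquad t^\frown(0,\nu)\in f_\nu.$$
Let $q=\bigcup_\nu\Phi(f_\nu)$. The successors of any node of $q$ use at most $\w_1$ blocks. If $s\in\Phi(f_\mu)$, $d\in D_0$ and $s^\frown d\in\Phi(f_\nu)$ with $\nu>\mu$, then $s^\frown d\in\sigma$. So $s^\frown d\in q$ for only countably many $d\in D_0$. Thus $q\in\IT_n$, whereas $\{f_\nu:\nu<\w_1\}$ is unbounded. This is a contradiction.
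\smallskip

{\em Step 2.} We construct a tree $f$ violating \eqref{e:local}. For $\w_1\le\gamma<\theta$ put $\gamma^*=(2^{|\gamma|})^+$. By inaccessibility we can choose $b_0(\gamma)<\theta$ above $\gamma^*$ and above all $\delta(\sigma,t)$ with $\sigma\subset S_\gamma$ and $t\in S_{\gamma^*+1}$. Given the function $b_k$, define a continuous increasing sequence $(\gamma^k_i)_{i\le\gamma^*}$ and the value $b_{k+1}(\gamma)<\theta$ by
$$\gamma^k_0=\gamma^*+1,\qquad\gamma^k_{i+1}=b_k(\gamma^k_i),\qquad b_{k+1}(\gamma)=\gamma^k_{\gamma^*}.$$

We build $f\in\IT_{n+2}$ by levels, giving each node $t$ of length $\le n$ a label $\gamma$ with $t\in S_\gamma$. The root has label $\w_1$. A node $t$ of length $r\le n$ with label $\gamma$ has the successors $t_i=t^\frown(\gamma^*,i)$, $i<\gamma^*$. If $r<n$, then $t_i$ gets the label $\gamma_i^{n-r-1}$. If $r=n$, list the trees of $\IT_n$ contained in $S_\gamma$ as $(\sigma_i)_{i<\gamma^*}$, allowing repetitions, and give $t_i$ the single successor $t_i{}^\frown d(\sigma_i,t_i)$.

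Put $q=\Phi(f)$. By induction on $r\le n$ we find $t\in f$ of length $r$ whose label $\gamma$ satisfies
\begin{equation}\label{e:gap}
\text{all nodes of $q\cap S_{b_{n-r}(\gamma)}$ of length $\le r$ belong to $S_\gamma$.}
\end{equation}
For $r=0$ take the root. Suppose that \eqref{e:gap} holds with $r<n$, and put $k=n-r-1$. The immediate successors in $q$ of the nodes of $q\cap S_\gamma$ end in at most $|\gamma|$ blocks. So, for some $i<\gamma^*$, none of these blocks has its index in $[\gamma^k_i,\gamma^k_{i+1})$. Let $s\in q\cap S_{\gamma^k_{i+1}}$ be a non-root node of length $\le r+1$. Its predecessor lies in $S_\gamma$ by \eqref{e:gap}, and so $s\in S_{\gamma^k_i}$ by the choice of $i$. Since $\gamma^k_{i+1}=b_k(\gamma^k_i)$, the node $t_i$ satisfies \eqref{e:gap} for $r+1$.

For $r=n$ we obtain a node $t$ with $q\cap S_{b_0(\gamma)}=q\cap S_\gamma=\sigma_i$ for some $i<\gamma^*$. As $\delta(\sigma_i,t_i)\le b_0(\gamma)$, the implication \eqref{e:local} gives $t_i{}^\frown d(\sigma_i,t_i)\notin f$. This contradicts the construction of $f$.
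\end{proof}

We shall use Hechler's theorem \cite{Hec} (see also \cite{Bur}). It states that if $P$ is an $\w_1$-directed poset without a largest element, then in some ccc forcing extension there is an order embedding of $P$ onto a cofinal subset of $(\w^\w,\le^*)$.

\begin{lemma}\label{l:force} Let $X$ be a non-discrete $P_u$-space, and let $P$ be one of the posets $\U_X^{(n)}$ or $\U_X^\lambda$ with $\lambda\ge1$. Suppose that $\U_X^{(m)}\not\le_TP$ for some $m$. Then there is a ccc extension in which, for the uniformity generated by the old entourages, the recomputed poset $P$ is $\w^\w$-dominated and $\FG_u(X)$ has no $\w^\w$-base.
\end{lemma}

\begin{proof} Take the extension and the embedding $c:P\to\w^\w$ given by Hechler's theorem. The ccc has the following standard consequence.
\begin{itemize}
\item[$(\dagger)$] Every new map from an old set to an old $\w_1$-directed poset is majorized by an old map.
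\end{itemize}
So the old $\U_X^\lambda$ is cofinal in the new one. The same holds for each $\U_X^{(k)}$, by induction. Indeed, a new element of $\U_X^{(k+1)}$ is bounded by old elements of $\U_X^{(k)}$ on the classes of an old equivalence relation in $\U_X$, and $(\dagger)$ applies to these bounds. The map $c$ is Tukey as a map to $(\w^\w,\le)$. Hence the recomputed poset $P$, being complete, is $\w^\w$-dominated.

Suppose that $\FG_u(X)$ has an $\w^\w$-base in the extension. Let $R$ be the old $\U_X^{(m)}$. By Theorem~\ref{t:main}(1) there is a Tukey map $\Phi:R\to\w^\w$. Using cofinality of $c(P)$ and $(\dagger)$, choose an old map $\Psi:R\to P$ with $\Phi(r)\le^*c(\Psi(r))$ for all $r$. For $p\in P$, the set $\{\beta:\beta\le^*c(p)\}$ is a countable union of bounded subsets of $\w^\w$. So $\{r:\Psi(r)\le p\}$ is a countable union of bounded subsets of $R$, and by $(\dagger)$ it is bounded by an element of $R$. Thus $\Psi$ is Tukey in the ground model, a contradiction.
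\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}] For the spaces of Propositions~\ref{p:ex1} and \ref{p:ex2}, the old entourages generate the universal uniformity of the induced topology in any extension. This is because these spaces have only finitely many non-isolated points.
\smallskip

1. Apply Propositions~\ref{p:ex1} and \ref{p:lower2} to the Lindel\"of space $L_\w\sqcup L_{\w_1}$.
\smallskip

2. Start with a model of CH, and let $X=L_{\w_1}\sqcup L_{\w_2}$. By Propositions~\ref{p:ex1} and \ref{p:lower2}, $\U_X^{(3)}\not\le_T\U_X^{\w_1}$. Apply Lemma~\ref{l:force}; the extension preserves cardinals and cofinalities.
\smallskip

3. Given an inaccessible cardinal, apply Proposition~\ref{p:ex2} and Lemma~\ref{l:force}. Conversely, if $X$ is a space as in the statement, then $\cov^\sharp(X)$ is weakly inaccessible by Theorem~\ref{t:main}(3). It is therefore inaccessible in the constructible universe.
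\end{proof}

\section{Spaces with the inductive topology}\label{s:ind}

A space $X$ has the {\em inductive topology} with respect to a cover $\{X_n\}_{n\in\w}$ if every set whose trace on each $X_n$ is relatively open is open in $X$. The following theorem solves \cite[Problem 12.3]{BL}.

\begin{theorem} Let a Tychonoff space $X$ have the inductive topology with respect to an increasing cover $\{X_n\}_{n\in\w}$. If every $\FG(X_n)$ has an $\w^\w$-base, then so does $\FG(X)$.
\end{theorem}

\begin{proof} For spaces that are not $P$-spaces this is contained in \cite[Theorem 12.4]{BL}. So let $X$ be a $P$-space. Then the open subgroups form a base at the unit of $\FG(X)$. Indeed, given $(U_{g,k})$, choose symmetric entourages $E'_g\subset\bigcap_kU_{g,k}$ and put $U'_{g,k}=E'_g$. The neighborhood $N((U'_{g,k}))\subset N((U_{g,k}))$ is a subgroup.

Algebraically, $\FG(X)$ is the increasing union of the groups $\FG(X_n)$. Given $V^n\in\Tau_e(\FG(X_n))$ for $n\in\w$, let $H$ be the subgroup generated by $\bigcup_nV^n$. For $g\in\FG(X)$ consider the equivalence relation
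$$E_g=\{(y,z)\in X\times X:gy^\e z^{-\e}g^{-1}\in H\text{ for }\e=\pm1\}.$$
If $g\in\FG(X_n)$, then $E_g$ contains the entourage $(V^n)_g$ of $X_n$. So the classes of $E_g$ have open traces on $X_n$ for all large $n$, and hence for all $n$. They are therefore open in $X$, and $E_g\in\U_X$. By Theorem~\ref{t:Pestov}, applied with $U_{g,k}=E_g$, the subgroup $H$ is open.

The map $(V^n)_{n\in\w}\mapsto H$ is monotone. It is cofinal, because an open subgroup of $\FG(X)$ is generated by its traces on the groups $\FG(X_n)$, and these traces are open. Consequently,
$$\w^\w\cong(\w^\w)^\w\succcurlyeq\prod_{n\in\w}\Tau_e(\FG(X_n))\succcurlyeq\Tau_e(\FG(X)).\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ban} T.~Banakh, {\em Topological spaces with an $\w^\w$-base}, Dissertationes Math. {\bf 538} (2019); arXiv:1607.07978.

\bibitem{BL} T.~Banakh, A.~Leiderman, {\em $\w^\w$-dominated function spaces and $\w^\w$-bases in free objects of topological algebra}, Topology Appl. {\bf 241} (2018), 203--241. Numbered references are to the preprint arXiv:1611.06438.

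\bibitem{Bur} M.~Burke, {\em A proof of Hechler's theorem on embedding $\aleph_1$-directed sets cofinally into $(\w^\w,<^*)$}, Arch. Math. Logic {\bf 36} (1997), 399--403.

\bibitem{CO} B.~Cascales, J.~Orihuela, {\em On compactness in locally convex spaces}, Math. Z. {\bf 195} (1987), 365--381.

\bibitem{Eng} R.~Engelking, {\em General Topology}, Heldermann, Berlin, 1989.

\bibitem{GP} X.~Gong, D.~Peng, {\em Cofinal types of topological groups}, preprint (2026), arXiv:2605.25445.

\bibitem{Hec} S.~Hechler, {\em On the existence of certain cofinal subsets of ${}^\w\w$}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. {\bf 13}, Part II, Amer. Math. Soc., 1974, 155--173.

\bibitem{Isb} J.~Isbell, {\em Uniform Spaces}, Amer. Math. Soc., Providence, 1964.

\bibitem{LPT} A.~Leiderman, V.~Pestov, A.~Tomita, {\em On topological groups admitting a base at the identity indexed by $\w^\w$}, Fund. Math. {\bf 238} (2017), 79--100.

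\bibitem{NT} P.~Nickolas, M.~Tkachenko, {\em The character of free topological groups I}, Appl. Gen. Topol. {\bf 6} (2005), 15--41.

\bibitem{P} V.~Pestov, {\em Neighborhoods of the identity in free topological groups}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1985), no.~3, 8--10.

\bibitem{Rud} M.~E.~Rudin, {\em A new proof that metric spaces are paracompact}, Proc. Amer. Math. Soc. {\bf 20} (1969), 603.

\end{thebibliography}

\end{document}
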